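# Smooth real periodic Nakayashiki operators in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki attached commutative rings of matrix partial differential operators to principally polarized abelian varieties with smooth theta divisor. In dimension two, Mironov found smooth real operators of this kind that are invariant under magnetic translations, and stated that smooth real periodic ones do not exist. We show that they do exist, for every real principally polarized abelian variety other than a product of elliptic curves. The theta divisor may have arbitrary singularities. For a smooth theta divisor we also construct operators of Schrödinger type, and we show that in dimension at least two no nonconstant operator in these rings is self-adjoint.

## 1. Introduction

### Notation

Let $\Omega$ be a symmetric $g\times g$ matrix with $\operatorname{Im}\Omega>0$. Put $\Lambda=\mathbb Z^g+\Omega\mathbb Z^g$ and $X=\mathbb C^g/\Lambda$. Let $\theta$ be the Riemann theta function and $\Theta\subset X$ its divisor. Let $A$ be the coordinate ring of the affine variety $U=X\setminus\Theta$. Write $\theta_j=\partial\theta/\partial z_j$ and $\zeta_j=\theta_j/\theta$, so that
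$$\zeta(z+n+\Omega m)=\zeta(z)-2\pi i m\qquad(n,m\in\mathbb Z^g).$$

Fix $c\in\mathbb C^g$ and a period $\ell\in\{1,2\}$. Let $O$ be the ring of complex-valued real-analytic functions on $T=\mathbb R^g/\ell\mathbb Z^g$, and let $D=O[\partial_{x_1},\dots,\partial_{x_g}]$.

For $k\ge1$, let $F_k$ consist of the functions $f(z,x)$ such that $\theta(z)^kf$ is real-analytic on $\mathbb C^g\times T$ and entire in $z$, and
$$f(z+n+\Omega m,x)=e^{-2\pi i m\cdot(c+x)}f(z,x).\tag{1}$$
This is a free $O$-module with basis
$$e^{-2\pi i a\cdot x/k}\,\theta[a/k,0](kz+c+x;k\Omega)\,\theta(z)^{-k},\qquad a\in\{0,\dots,k-1\}^g.\tag{2}$$
The *periodic Baker–Akhiezer module* is $M=\bigcup_kF_k$. It is a $D$-module, with $\partial_{x_j}$ acting as $\nabla_j=\partial_{x_j}-\zeta_j(z)$. Multiplication by $A$ commutes with this action.

A $D$-basis $\mathbf f=(f_1,\dots,f_N)^\top$ of $M$ defines a ring embedding $L:A\to\operatorname{Mat}_N(D)$ by
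$$L(\lambda)\Psi=\lambda(z)\Psi,\qquad \Psi(z,x)=\mathbf f(z,x)\,e^{-x\cdot\zeta(z)}.$$
Extending scalars from $O$ to germs at $x=0$ turns $M$ into Nakayashiki's module $M_c$, and $\mathbf f$ into a basis of it. Thus the $L(\lambda)$ are *Nakayashiki operators* in the sense of [M].

Call $(\Omega,c)$ *real* if $2\operatorname{Re}\Omega$ is integral and $\bar c-c\in\Lambda$. Every real principally polarized abelian variety has such a period matrix [GH], and $c=0$ is always allowed. For a real pair put
$$\eta=\operatorname{diag}(\operatorname{Re}\Omega)\in\tfrac12\mathbb Z^g,\qquad A_{\mathbb R}=\{\lambda\in A:\overline{\lambda(\bar z+\eta)}=\lambda(z)\}.$$
We will see in §4 that $z\mapsto\bar z+\eta$ preserves $\Theta$, so $A=A_{\mathbb R}\oplus iA_{\mathbb R}$.

### Previous results

Nakayashiki [N] proved that $M_c$ is free of rank $g!$ if $\Theta$ is smooth and $c\notin\Lambda$. The resulting operators are defined locally. The later extension to intersections of theta divisors [CMN] also assumes smoothness, and it allows meromorphic coefficients.

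The strongest results on real and globally regular coefficients that I know are Mironov's [M], for $g=2$. His Theorem 2 gives smooth real operators for Jacobians of curves with real branch points. One of them has magnetic Schrödinger operators on its diagonal and commutes with magnetic translations. His Theorem 1 states that no Nakayashiki operators have smooth real doubly periodic coefficients. It was proposed as an analogue of the theorem of Feldman, Knörrer and Trubowitz [FKT] that Lamé's equation has no nontrivial scalar analogue in two dimensions.

### New results

**Theorem 1.** *Suppose that the principally polarized abelian variety $(X,\Theta)$ is not a product of elliptic curves. Let $c\in\mathbb C^g$ be arbitrary, and put $N=(-1)^g\chi(U)$, where $\chi$ is the topological Euler characteristic.*

*(a) $M$ is free of rank $N\ge2$, already for $\ell=1$. Hence $A$ embeds in the $N\times N$ matrix differential operators with periodic coefficients analytic on all of $\mathbb R^g$.*

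*(b) If $(\Omega,c)$ is real and $\ell=2$, the basis can be chosen so that $L(\lambda)$ has real coefficients for every $\lambda\in A_{\mathbb R}$.*

*(c) For any basis, the smooth joint eigenfunctions of $L(A)$ are exactly the nonzero multiples of the Bloch functions $\Psi(z,\cdot)$, $z\in U$.*

For smooth $\Theta$ one has $N=g!$. Part (a) removes both hypotheses of Nakayashiki's theorem and makes it global. It covers, for example, all Jacobians of genus at least two. Some exclusion is necessary: for $g=1$ and $c=0$ one obtains the Lamé operator with its pole at $x=0$.

Part (b) shows that the nonexistence assertion of [M, Theorem 1] is false. The argument there has two gaps. It deduces $c\in\mathbb R^2$ from reality, whereas $\bar c-c\in\Lambda$ suffices. It also asserts that $M_0$ is not free, but tests only a particular pair of generators. An explicit counterexample, independent of the proof of Theorem 1, is given in §5.

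Theorem 1 gives no control of the orders of the operators. The next result does, and extends the Schrödinger form of [M, Theorem 2] to all dimensions, with periodic coefficients.

**Theorem 2.** *Let $g\ge2$, let $\Theta$ be smooth, and suppose $(c+\mathbb R^g)\cap\Lambda=\emptyset$. Put $h=\sum_j\partial_{z_j}^2\log\theta$. The bases in Theorem 1(a) and (b) can be chosen with $f_i\in F_{d_i}$, $1\le d_i\le g$, so that*
$$H:=L(h)=-\Delta\cdot I+(R_{ij}),\qquad \operatorname{ord}R_{ij}\le1+d_i-d_j .$$
*For every $E\in\mathbb C$, the Floquet multipliers of the Bloch solutions of $Hu=Eu$ are exactly the vectors $(e^{-\ell\zeta_j(z)})_j$ with $z\in U$ and $h(z)=E$.*

Real data satisfying these hypotheses exist for every $g\geq2$. Take $\Omega$ generic and purely imaginary, and $c=\Omega\varepsilon$ with $0\ne\varepsilon\in\{0,\frac12\}^g$.

The nonexistence statement that does hold concerns self-adjointness.

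**Theorem 3.** *Let $g\ge2$ and let $\Theta$ be smooth. For any $c$, any basis of $M$ and any nonconstant $\lambda\in A$, the operator $L(\lambda)$ has a bounded Bloch eigenfunction with nonreal eigenvalue. In particular, it is not symmetric with respect to any continuous periodic positive definite Hermitian weight. The same holds for $e^{b\cdot x}L(\lambda)e^{-b\cdot x}$, $b\in\mathbb R^g$.*

To prove Theorem 1 we show that $M$ is always stably free, and then apply the following result. Write $O_{\mathbb K}$ and $D_{\mathbb K}$ for the rings with $\mathbb K$-valued coefficients, where $\mathbb K=\mathbb R$ or $\mathbb C$.

**Theorem 4.** *For $a_1,a_2,a_3\in D_{\mathbb K}$ there are $u_1,u_2\in D_{\mathbb K}$ such that $a_1+u_1a_3$ and $a_2+u_2a_3$ generate the same left ideal as $a_1,a_2,a_3$. Every finitely generated stably free $D_{\mathbb K}$-module of rank at least two is free.*

This is a periodic analytic version of Stafford's theorem on Weyl algebras [S]. Coutinho and Holland [CH] proved a version with three generators for smooth affine varieties, and Caro and Levcovitz [CL] one with two generators over fields of power series.

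We use the following standard facts.

* The ring $O_{\mathbb K}$ is a regular noetherian domain (noetherianity is due to Frisch [Fr]). Its maximal ideals are the ideals $\mathfrak m_x$ of points $x\in T$.
* Its finitely generated projective modules correspond to analytic vector bundles on $T$. Topologically isomorphic bundles are analytically isomorphic, by approximation.
* Extension of scalars $K_0(O_{\mathbb K})\to K_0(D_{\mathbb K})$ is an isomorphism [Q, §6, Theorem 7].

## 2. Proof of Theorem 4

We drop the subscript $\mathbb K$. Lemma 2.2 and the final reduction follow Stafford's method. Lemma 2.3 is the additional step needed for analytic coefficients.

Choose a basis $\xi_1,\dots,\xi_g$ of constant real vector fields such that $\xi_1$ has dense orbits on $T$. Put $D_r=O[\xi_1,\dots,\xi_r]$ and $D_0=O$. These rings are noetherian domains, so they satisfy both Ore conditions. The zero set of a $\xi_1$-stable ideal of $O$ is closed and flow-invariant. Hence
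$$O\text{ has no }\xi_1\text{-stable ideals except }0\text{ and }O.\tag{3}$$

Fix $r\ge1$, $0\ne q\in D_r$ and $0\ne v\in D$. Let $B=D_rvD_r$ be the bimodule generated by $v$. Let $Q=B/Bq$, and let $V\subset Q$ be the image of $vD_r$.

**Lemma 2.1.** *We have $1\in B$. The left $D_r$-module $Q$ is finitely generated and torsion, and $D_rsV=Q$ for all $0\ne s\in D_r$.*

*Proof.* Repeated commutators of $v$ with suitable functions give a nonzero function. So $B\cap O$ is a nonzero $\xi_1$-stable ideal, and $1\in B$ by (3). Taking $v\in D_r$ shows that $D_r$ is simple.

The elements of $B$ have bounded degree in $\xi_{r+1},\dots,\xi_g$. Thus $B$ is finitely generated over $D_r$ on each side. Since $Bq\cong B$ as left modules, $Q$ has rank zero.

Consider the bimodule $C=B/D_rsvD_r$. Its left torsion elements form a sub-bimodule containing the class of $v$, so $C$ is left torsion. Some nonzero element of $D_r$ kills, on the left, a finite set of right generators of $C$. It therefore kills $C$. Simplicity gives $C=0$, which proves the last assertion. ∎

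**Lemma 2.2.** *There is $f\in D_r$ with $(Dq+Dvf)\cap D_{r-1}\ne0$.*

*Proof.* Localize $D_r$ at $D_{r-1}\setminus0$. The result $S$ is a skew polynomial ring over a division ring, so $Q'=S\otimes_{D_r}Q$ is a torsion module of finite length. The image $V'$ of $V$ satisfies $SsV'=Q'$ for every $0\ne s\in S$.

We claim that any additive subgroup $V'$ with this property contains a generator of $Q'$. We use induction on the length and assume $Q'\ne0$. We may replace $V'$ by $sV'$ for any $s\ne0$, since $w$ generates whenever $sw$ does. So we may assume that $Sw_1$ is simple for some $w_1\in V'$.

Choose $t\ne0$ with $tw_1=0$. Induction, applied to $Q'/Sw_1$ and $tV'$, gives $w_2\in V'$ with $Stw_2+Sw_1=Q'$. If $w_2$ does not generate $Q'$, then $Sw_2\cap Sw_1=0$, and hence $Stw_2=Sw_2$. In that case $S(w_1+w_2)$ contains $tw_2$, then $w_2$, and then $w_1$. This proves the claim.

So some $vf$ generates $Q'$. Express the class of $1\in B$ through it and clear denominators. This gives a nonzero element of $D_{r-1}$ in $D_rvf+Bq$. ∎

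**Lemma 2.3.** *If $0\ne q\in O$, there is $f\in D_1$ with $Dq+Dvf=D$.*

*Proof.* Take $r=1$, and write $R=D_1$ and $\xi=\xi_1$. Since $1\in B$, it suffices to find a generator of $Q$ in $V$. Every element of $Q$ is killed by a power of $q$, because $\operatorname{ad}q$ is locally nilpotent on $B$. Put
$$\delta_x=R/R\mathfrak m_x=\bigoplus_{k\ge0}\mathbb K\,\xi^k .$$
We will use the identity
$$a\,\xi^k=\sum_j(-1)^j\binom kj\xi^{k-j}\,\xi^j(a),\qquad a\in O.\tag{4}$$

*Step 1: every simple $O$-torsion $R$-module $\Sigma$ is some $\delta_x$* (compare [H]). Choose $0\ne e\in\Sigma$ whose annihilator $\mathfrak p\subset O$ is prime. By (3) there is $a\in\mathfrak p$ with $\xi(a)\notin\mathfrak p$. Suppose $\sum_{k\le n}\xi^kb_ke=0$ with $b_k\in O$. Multiplying by $a^n$ and using (4) gives $\xi(a)^nb_ne=0$, so $b_n\in\mathfrak p$. Inductively, all $b_k$ lie in $\mathfrak p$. Thus $\Sigma=R/R\mathfrak p$. This maps onto $\delta_x$ for any $\mathfrak m_x\supset\mathfrak p$, so $\Sigma\cong\delta_x$.

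Consequently $w$ generates $Q$ provided $\varphi(w)\ne0$ for every $x\in T$ and every nonzero homomorphism $\varphi:Q\to\delta_x$.

*Step 2: the pairs $(x,\varphi)$ form a compact family.* Choose generators $e_1,\dots,e_n$ of $Q$ and a function $a\ne0$ killing them. By (3) and compactness, there is $\nu$ such that $a,\xi(a),\dots,\xi^\nu(a)$ have no common zero. By (4), an element of $\delta_x$ killed by $a$ has degree less than $\nu$.

After rescaling $\varphi$, the pair $(x,\varphi)$ is therefore described by a point
$$y=(x,\varphi(e_1),\dots,\varphi(e_n))$$
of the compact manifold $\mathcal Y=T\times\{\text{unit sphere of }\mathbb K^{n\nu}\}$. The relations among the $e_i$ define the set $\mathcal Y_0$ of points that occur, so $\mathcal Y_0$ is closed.

Choose a linear lift $V\to R^n$ of the inclusion $V\subset Q$. It extends $\varphi(w)$ to a function $G(w,y)$ on $V\times\mathcal Y$, linear in $w$ and smooth in $y$.

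*Step 3: a generic element works.* For $\varphi\ne0$ the space $\varphi(V)$ is infinite-dimensional. Otherwise a nonzero $s\in O$ would kill it, and Lemma 2.1 would give $\varphi(Q)=\varphi(RsV)=0$.

Let $d=\dim\mathcal Y$. By compactness there is a finite-dimensional subspace $V_0\subset V$ on which $G(\cdot,y)$ has real rank greater than $d$ for every $y\in\mathcal Y_0$. Near a point of $\mathcal Y_0$, choose $d+1$ real coordinates of $G$ that are independent linear forms on $V_0$. Their common kernels form a manifold of dimension $\dim_{\mathbb R}V_0-1$, whose image in $V_0$ has measure zero. Finitely many such neighbourhoods cover $\mathcal Y_0$. Hence almost every $w\in V_0$ generates $Q$. ∎

*Proof of Theorem 4.* We may assume $a_3\ne0$. Call $q\ne0$ *admissible* if $qa_3\in Da_1'+Da_2'$ for some $a_i'\in a_i+Da_3$. Admissible elements exist, by the Ore condition applied to a nonzero $a_1'$.

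Let $qa_3=h_1a_1'+h_2a_2'$. Choose $(k_1,k_2)\ne(0,0)$ with $h_1k_1+h_2k_2=0$. By symmetry assume $k_2\ne0$. Choose $t\ne0$ with $ta_2'\in Dqa_3$, and put $v=tk_2$. For any $f$, the left ideal generated by
$$a_1'+k_1fa_3\quad\text{and}\quad a_2'+k_2fa_3$$
contains $qa_3$, and therefore also $vfa_3$. So every nonzero element of $Dq+Dvf$ is admissible.

Lemma 2.2, applied for $r=g,\dots,1$, gives an admissible element of $O$. Lemma 2.3 then shows that $1$ is admissible. This is the first assertion.

It follows that elementary row operations reduce any unimodular column of length $n\ge3$ to one with a zero entry, and then to a coordinate vector. Hence $P\oplus D\cong D^n$ implies $P\cong D^{n-1}$ for $n\ge3$. Repeated cancellation proves the second assertion. ∎

## 3. The Baker–Akhiezer module is stably free

**Proposition 3.1.** *For every $(X,\Theta)$ and every $c$, the $D$-module $M$ is finitely generated and stably free of rank $(-1)^g\chi(U)$.*

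The proof uses the transform of Laumon and Rothstein [L, R]. We recall the part that is needed.

*Step 1: an algebraic model.* Let $\mathcal P$ be the Poincaré bundle on $X\times X$, with coordinates $(z,w)$. Its factors of automorphy under translation by $n+\Omega m$ are $e^{-2\pi i m\cdot w}$ in the first variable and $e^{-2\pi i m\cdot z}$ in the second.

For large $k$, the theta function $\theta(k(w-c);k\Omega)$ is uniformly close to $1$ on $c+\mathbb R^g$. The complement $W$ of its divisor is therefore an affine open subset of $X$ containing the image of $c+\mathbb R^g$.

Put $\mathcal D=\mathbb C[W][\partial_{w_1},\dots,\partial_{w_g}]$. This ring is noetherian and has finite global dimension. Let $\mathcal M=\Gamma(U\times W,\mathcal P)$, with $\partial_{w_j}$ acting as $\partial_{w_j}-\zeta_j$. The direct images of $\mathcal O(k\Theta)\otimes\mathcal P$, $k\ge1$, are vector bundles and commute with base change. So substituting $w=c+x$ gives
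$$M=O\otimes_{\mathbb C[W]}\mathcal M=D\otimes_{\mathcal D}\mathcal M.\tag{5}$$

Let $\pi:X^\natural\to X$ be the universal vector extension. It is an algebraic affine bundle. Analytically it is the quotient of $\mathbb C^{2g}$ by
$$(z,p)\mapsto(z+n+\Omega m,\ p-2\pi i m).$$
The operators $\partial_{w_j}-p_j$ act algebraically on the pullback of $\mathcal P$ to $X^\natural\times W$.

Fix a finite affine cover $\{X_\alpha\}$ of $X$. For a quasi-coherent sheaf $\mathcal F$ on $X^\natural$, let $\Phi(\mathcal F)$ be the Čech complex of $\mathcal F\otimes\mathcal P$ for the cover $\{\pi^{-1}X_\alpha\times W\}$. This is an exact functor to bounded complexes of $\mathcal D$-modules.

Filter by degree in $p$. Since $\partial_{w_j}-p_j$ has leading term $-p_j$, the complex $\Phi(\pi^*\mathcal G)$ is obtained from the Čech complex of $\mathcal G\otimes\mathcal P$ by applying $\mathcal D\otimes_{\mathbb C[W]}-$. So for coherent $\mathcal G$ on $X$,
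$$H^j\Phi(\pi^*\mathcal G)=\mathcal D\otimes_{\mathbb C[W]}H^j(X\times W,\mathcal G\otimes\mathcal P).\tag{6}$$

Every coherent sheaf on $X^\natural$ is a quotient of some $\pi^*\mathcal G$. Descending induction on $j$ shows that $H^j\Phi(\mathcal F)$ is finitely generated for all coherent $\mathcal F$. Thus $\Phi$ induces a map from the Grothendieck group of coherent sheaves on $X^\natural$ to $K_0(\mathcal D)$.

*Step 2: projectivity.* Let $Y\subset\pi^{-1}U$ be the graph $p=\zeta(z)$. It is closed in $X^\natural$, even if $\Theta$ is singular. Otherwise there would be a holomorphic arc $z(t)$, meeting $\Theta$ only at $t=0$, along which $\zeta$ is bounded. This is impossible because $\frac{d}{dt}\log\theta(z(t))$ has a pole. Since $Y\cong U$ is affine, $\Phi(\mathcal O_Y)\simeq\mathcal M$. In particular, $\mathcal M$ is finitely generated.

Take the Koszul complex of the $g$ sections $\theta p_j-\theta_j$ of $\pi^*\mathcal O(\Theta)$, and twist it by $\pi^*\mathcal O(-\Theta)$. The resulting complex $\mathcal K$ has terms
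$$\mathcal K^{-i}=\pi^*\mathcal O(-(i+1)\Theta)^{\oplus\binom gi},\qquad0\le i\le g.$$
Its cohomology is supported on the union of the two disjoint closed sets $Y$ and $\pi^{-1}(\operatorname{Sing}\Theta)$. Near $Y$ it resolves $\mathcal O_Y$. Mayer–Vietoris for the complements of these two sets shows that $\mathcal O_Y$ is a direct summand of $\mathcal K$ in the derived category. Hence $\mathcal M$ is a direct summand of $\Phi(\mathcal K)$.

An anti-ample line bundle on $X$ has cohomology only in degree $g$. By (6) and base change, $\Phi(\mathcal K^{-i})\simeq P_i[-g]$ with $P_i$ projective. So $\Phi(\mathcal K)$ is an iterated extension of the complexes $P_i[i-g]$. For every $\mathcal D$-module $G$,
$$\operatorname{Hom}(P_i[i-g],G[1])=\operatorname{Ext}^{1+g-i}_{\mathcal D}(P_i,G)=0.$$
Therefore $\operatorname{Ext}^1_{\mathcal D}(\mathcal M,G)=0$, and $\mathcal M$ is projective.

*Step 3: stable freeness.* For an affine bundle, the pullback $CH_{k-g}(X)\to CH_k(X^\natural)$ is surjective [Fu, Proposition 1.9]. Thus $CH_k(X^\natural)=0$ for $k<g$, and $Y$ is rationally equivalent to a cycle $\sum n_i\,\pi^{-1}(z_i)$.

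The Chow groups surject onto the graded pieces of the Grothendieck group, filtered by dimension of support [Fu, Example 15.1.5]. Hence $[\mathcal O_Y]=\sum n_i[\pi^*\mathcal O_{z_i}]$. By (6),
$$[\mathcal M]=\sum n_i\,[\mathcal D\otimes_{\mathbb C[W]}\Gamma(\{z_i\}\times W,\mathcal P)].$$
Each $\mathcal P|_{\{z_i\}\times X}$ is trivial on $T$, because its factors of automorphy for $\mathbb Z^g$ equal $1$. By (5), $M$ is stably free of rank $N=\sum n_i$.

*Step 4: the rank.* The number $N$ is the intersection number of $Y$ with any smooth section of $\pi$. Take the section $p_0(z)=-2\pi i(\operatorname{Im}\Omega)^{-1}\operatorname{Im}z$. The function
$$\rho=-\log|\theta|^2+2\pi\operatorname{Im}z\cdot(\operatorname{Im}\Omega)^{-1}\operatorname{Im}z$$
is proper and bounded below on $U$, and $\partial\rho/\partial z=p_0-\zeta$. Its critical set is compact because $Y$ is closed. So $N$ is the total index of the zeros of $\partial\rho/\partial z$. This vector is the complex conjugate of $\frac12\operatorname{grad}\rho$, and Poincaré–Hopf gives $N=(-1)^g\chi(U)$. ∎

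**Lemma 3.2.** *$N\ge2$ unless $(X,\Theta)$ is a product of elliptic curves.*

*Proof.* The pair $(X,\Theta)$ is a product of factors with irreducible theta divisors [BL, §4.3]. The number $(-1)^g\chi(U)$ is multiplicative and equals $1$ for an elliptic curve. So assume that $\Theta$ is irreducible and $g\ge2$.

The divisor $3\Theta$ is very ample, and $z\mapsto-z$ acts nontrivially on $\Theta$. Choose $\lambda_i=u_i/\theta^3\in A$, $i=1,2$, with poles of order exactly three, such that $u_1/u_2$ is not even on $\Theta$. Put $f=\theta(z+c+x)/\theta(z)$. We show that $\lambda_1f$ and $\lambda_2f$ are independent over $D$.

Consider a nontrivial relation between them. Let $m$ be the larger order of its two coefficients, and let $\sigma_1,\sigma_2$ be their symbols of order $m$. The leading pole along $\Theta$ gives
$$\theta(z+c+x)\,\big(\sigma_1(x,d\theta)u_1+\sigma_2(x,d\theta)u_2\big)=0\quad\text{on }\Theta.$$
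Fix a generic $x$. The first factor does not vanish identically on $\Theta$. The Gauss map $[d\theta]:\Theta\dashrightarrow\mathbb P^{g-1}$ is dominant [BL, §4.4], so neither does a nonzero symbol. Hence $u_1/u_2$ is a rational function of the Gauss map. It is then even, a contradiction. ∎

## 4. Proof of Theorem 1

Part (a) follows from Proposition 3.1, Lemma 3.2 and Theorem 4. For (b) we need to remove a topological obstruction.

**Lemma 4.1.** *A class $\alpha\in K_0(O_{\mathbb R})$ for $\ell=1$ with $2\alpha=0$ becomes zero for $\ell=2$.*

*Proof.* The group $K_0(O_{\mathbb R})$ embeds in $KO(T)$. The stable splitting of a torus into spheres gives
$$KO(T)=\mathbb Z\oplus\bigoplus_{\emptyset\ne I\subset\{1,\dots,g\}}\widetilde{KO}(S^{|I|}).$$
Passing to $\ell=2$ is pullback under $x\mapsto2x$. It multiplies the summand indexed by $I$ by $2^{|I|}$. ∎

*Proof of (b).* Let $J=2\operatorname{Re}\Omega$, so that $\bar\Omega=J-\Omega$. For $n\in\mathbb Z^g$ we have $n\cdot Jn\equiv2n\cdot\eta\pmod2$. The theta series therefore gives
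$$\overline{\theta(\bar z+\eta)}=\theta(z),\qquad\overline{\zeta(\bar z+\eta)}=\zeta(z).$$
Start with $\ell=1$. Write $\bar c-c=n_0+\Omega m_0$, and define
$$f^*(z,x)=e^{2\pi i m_0\cdot z}\,\overline{f(\bar z+\eta,x)}.$$
This antilinear map preserves (1) and each $F_k$. It commutes with the $\nabla_j$, with $O_{\mathbb R}$ and with $A_{\mathbb R}$.

Its square is $e^{-2\pi i m_0\cdot\eta}$. The real part of $\bar c-c=n_0+\Omega m_0$ gives $Jm_0=-2n_0$. Hence $2m_0\cdot\eta\equiv m_0\cdot Jm_0\equiv0\pmod2$, and $*$ is an involution.

Let $M_{\mathbb R}$ be its fixed module. Then $M=M_{\mathbb R}\oplus iM_{\mathbb R}$. By Proposition 3.1, $M_{\mathbb R}$ is finitely generated and projective over $D_{\mathbb R}$, and
$$2\big([M_{\mathbb R}]-N[D_{\mathbb R}]\big)=0\quad\text{in }K_0(D_{\mathbb R})=K_0(O_{\mathbb R}).$$
By Lemma 4.1, $M_{\mathbb R}$ becomes stably free for $\ell=2$. By Theorem 4 it is then free. A basis of $M_{\mathbb R}$ is a $D$-basis of $M$, and in it $A_{\mathbb R}$ acts by matrices over $D_{\mathbb R}$. ∎

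*Proof of (c).* The eigenvalues of a joint eigenfunction $u$ form a character of $A$, that is, a point $z\in U$. The $D$-linear map $M\to C^\infty(\mathbb R^g)$, $f_i\mapsto u_i$, then kills $\mathfrak m_zM$. By (5), evaluation at a lift of $z$ identifies $M/\mathfrak m_zM$ with $O$, on which $\partial_{x_j}$ acts as $\partial_{x_j}-\zeta_j(z)$. The $D$-linear maps from this module to $C^\infty(\mathbb R^g)$ are the multiples of $a\mapsto a\,e^{-x\cdot\zeta(z)}$. So $\Psi(z,\cdot)$ is nonzero and spans the joint eigenspace. ∎

## 5. Operators of Schrödinger type

### Proof of Theorem 2

Put $F_k=0$ for $k\le0$. Fix $x$, and let $w=c+x$ and $\mathcal P_w=\mathcal P|_{X\times\{w\}}$. Since $w\notin\Lambda$,
$$H^i(X,\mathcal O(k\Theta)\otimes\mathcal P_w)=0\qquad(0<i<g,\ k\in\mathbb Z).$$
The fibre of $\operatorname{gr}M=\bigoplus F_k/F_{k-1}$ at $x$ is therefore $\bigoplus_kH^0(\Theta,\mathcal O(k\Theta)\otimes\mathcal P_w)$. The operator $\nabla_j$ acts on it as multiplication by $-\theta_j$. The corresponding groups $H^i$ on $\Theta$ vanish for $0<i<g-1$.

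The Gauss map $\gamma:\Theta\to\mathbb P^{g-1}$ is finite, because $\gamma^*\mathcal O(1)=\mathcal O(\Theta)|_\Theta$ is ample. Thus $\gamma_*(\mathcal P_w|_\Theta)$ is a vector bundle without intermediate cohomology in any twist. By Horrocks' criterion it is a sum of line bundles.

Each fibre of $\operatorname{gr}M$ is consequently a free graded $\mathbb C[\nabla_1,\dots,\nabla_g]$-module, as in [N]. The number $a_k$ of its generators of degree $k$ is given by
$$\sum_k a_kt^k=(1-t)^{g+1}\sum_{k\ge1}k^gt^k.$$
These are the Eulerian numbers. They vanish for $k>g$ and satisfy
$$a_1=a_g=1,\qquad a_k\ge2^g-g-1>g\quad(1<k<g).$$

Let $E_k=\operatorname{gr}_kM/\sum_j\nabla_j\operatorname{gr}_{k-1}M$. It has constant fibre dimension $a_k$, so it is projective over $O$. Choose splittings. The resulting map
$$\bigoplus_kO[\nabla_1,\dots,\nabla_g]\otimes_OE_k\longrightarrow\operatorname{gr}M\tag{7}$$
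is an isomorphism on every fibre, and hence an isomorphism. Here the $\nabla_j$ are regarded as commuting symbols.

By induction, $[E_k]$ is an integral combination of the classes of the free modules (2). So $E_k$ is stably trivial. In the real case, carry out this construction on the fixed modules of $*$. Lemma 4.1 makes the real forms of the $E_k$ stably trivial for $\ell=2$.

A stably trivial bundle on a $g$-manifold is trivial if its rank is $1$ or exceeds $g$. Lifting bases of the $E_k$ therefore gives a basis $f_i\in F_{d_i}$ of $M$, fixed by $*$ in the real case, with
$$F_k=\bigoplus_iD_{\le k-d_i}\,f_i .$$
Here $D_{\le m}$ denotes the operators of order at most $m$.

In $hf_i+\sum_j\nabla_j^2f_i$, the terms $\zeta_j^2f_i$ cancel. So this element lies in $F_{d_i+1}$, which gives the stated form of $H$.

Now fix Floquet multipliers, and let $\mathsf H^s$ be the Sobolev spaces of functions with those multipliers. As a map $\bigoplus_i\mathsf H^{s+2-d_i}\to\bigoplus_i\mathsf H^{s-d_i}$, the operator $H-E$ is a compact perturbation of $-\Delta$. Its space of smooth Bloch solutions is thus finite-dimensional. This space is preserved by the commutative ring $L(A)$. If it is nonzero, it contains a joint eigenfunction, which is some $\Psi(z,\cdot)$ with $h(z)=E$. Conversely, each such $\Psi(z,\cdot)$ is a solution with multipliers $e^{-\ell\zeta_j(z)}$. ∎

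### An explicit counterexample to [M, Theorem 1]

Let $g=2$, and let $\Omega$ be purely imaginary with $\Theta$ smooth. Take $\ell=2$ and $c=\Omega\varepsilon$, where $\varepsilon=(\frac12,0)$. Put
$$\vartheta(z)=\theta[\varepsilon,0](z)=e^{\pi i\varepsilon\cdot\Omega\varepsilon+2\pi i\varepsilon\cdot z}\,\theta(z+c).$$
On $\mathbb R^2$, the function $\theta$ is positive by Poisson summation. The function $\vartheta$ is real there and changes sign under $z_1\mapsto z_1+1$. So we can choose $t\in\mathbb R^2\setminus\frac12\mathbb Z^2$ with $\vartheta(t)=0$. Define
$$f_1=e^{-\pi i z_1}\frac{\vartheta(z+x)}{\theta(z)},\qquad f_2=e^{-\pi i z_1}\frac{\vartheta(z+x+2t)\,\theta(z-2t)}{\theta(z)^2}.$$
Then $f_k\in F_k$ and $f_k^*=f_k$. We claim that $f_1,f_2$ form a basis of $M$.

The element $f_1$ generates $E_1$. By (7), it remains to show that $f_2$ generates each fibre of $E_2$. If it fails to do so at $x$, then for some $a\in\mathbb C^2$
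$$\vartheta(z+x+2t)\,\theta(z-2t)=\vartheta(z+x)\,(a_1\theta_1+a_2\theta_2)(z)\quad\text{on }\Theta.$$
The point $p=c+t$ lies on $\Theta$, and $2p\equiv2t\not\equiv0$ modulo $\Lambda$. Since $\theta$ is even, $\theta(z-2t)|_\Theta$ vanishes at $p$ to order at least two. Also $\vartheta(p+x)\ne0$, since it is a nonzero multiple of $\theta(t+x)$.

So $(a_1\theta_1+a_2\theta_2)|_\Theta$ vanishes twice at $p$, and by symmetry also at $-p\ne p$. It is a section of a line bundle of degree two, so it is zero. One factor on the left must then vanish identically on $\Theta$. This requires $c+x+2t\in\Lambda$ or $2t\in\Lambda$, and neither holds.

In this basis, all $L(\lambda)$ with $\lambda\in A_{\mathbb R}$ have real, analytic, doubly periodic coefficients on $\mathbb R^2$.

## 6. Proof of Theorem 3

The function $\operatorname{Re}\zeta$ is well defined on $U$. Put $Z=\{z\in U:\operatorname{Re}\zeta(z)=b\}$. For $z\in Z$, the function $e^{b\cdot x}\Psi(z,x)$ is a Bloch eigenfunction of $e^{b\cdot x}L(\lambda)e^{-b\cdot x}$ with unitary multipliers. Cutting it off on large balls gives a Weyl sequence for $\lambda(z)$. For a symmetric operator this forces $\lambda(z)\in\mathbb R$. It therefore suffices to show that $\lambda$ is not real on $Z$.

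We need a local form of an observation of Kummer and Shamovich [KS].

**Lemma 6.1.** *Let $F:(\mathbb C^g,0)\to(\mathbb C^g,0)$ be a finite holomorphic germ with $F^{-1}(\mathbb R^g)=\mathbb R^g$. Then $dF_0$ is invertible.*

*Proof.* Let $0\ne e\in\mathbb R^g$. A branch of $F^{-1}(\mathbb Ce)$ has a parametrization $z(t)$ with $F(z(t))=t^me$. The vector $z(t)$ is real whenever $t^m$ is real. So its Taylor series contains only powers of $t^m$. Thus $z(t)=u(t^m)$ with $F(u(s))=se$, and $e$ lies in the image of $dF_0$. ∎

Assume from now on that $\lambda$ is real on $Z$.

*Step 1: a map with discrete fibres.* Since $\Theta$ is smooth, the formula
$$K=[\theta:i(\theta_1-b_1\theta):\dots:i(\theta_g-b_g\theta)]$$
defines a holomorphic map $\mathbb C^g\to\mathbb P^g$. Where $\theta\ne0$, the point $K(z)$ is real exactly when $z$ lies over $Z$.

All fibres of $K$ are discrete. Indeed, the points that are not isolated in their fibres form a closed $\Lambda$-invariant set. This set misses $\{\theta=0\}$ because the Gauss map is finite. So a positive-dimensional component of a fibre of $\exp\zeta:U\to(\mathbb C^*)^g$ would be compact. That is impossible in an affine variety.

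Thus $K$ is locally a finite branched covering. Let $Z^\circ\subset Z$ be the set where $d\zeta$ is invertible. A proper analytic subset cannot contain an open piece of $\mathbb{RP}^g$. Hence the lift of $Z^\circ$ is dense in $K^{-1}(\mathbb{RP}^g)$.

*Step 2: $Z^\circ$ is fixed by an antiholomorphic automorphism.* This step uses Ax's method [A]. Near a point of $Z^\circ$, the set $Z$ is the fixed set of the local antiholomorphic involution $\tau$ defined by
$$\zeta(\tau z)=2b-\overline{\zeta(z)}.$$
The identity theorem gives $\lambda\circ\tau=\bar\lambda$.

Let $X'=\mathbb C^g/\bar\Lambda$, with conjugate divisor $\Theta'$. Put $\zeta'(z')=\overline{\zeta(\bar z')}$ and $\lambda'(z')=\overline{\lambda(\bar z')}$. On the $g$-dimensional complex germ $G=\{(z,\overline{\tau z})\}\subset X\times X'$ we have
$$\zeta(z)+\zeta'(z')=2b,\qquad\lambda(z)=\lambda'(z').$$
The Zariski closure $V$ of $G$ is irreducible and maps onto both factors. Its codimension $r$ is positive, since $\lambda$ is nonconstant.

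The closed rational forms $\omega_j=(d\zeta_j+d\zeta_j')|_V$ vanish on $G$. Their rank $s$ over $\mathbb C(V)$ is therefore at most $\dim V-g=g-r$. After renumbering, suppose that $\omega_1,\dots,\omega_s$ are independent, and write $\omega_j=\sum_{i\le s}u_{ji}\omega_i$.

Differentiation gives $\sum_idu_{ji}\wedge\omega_i=0$. So each $du_{ji}$ lies in the span of the $\omega_i$. Hence $u_{ji}$ is constant on $G$, and so on $V$. The space
$$\mathcal E=\Big\{a\in\mathbb C^g:\sum a_j\omega_j=0\Big\}$$
thus has dimension at least $r$.

Let $B$ be the abelian subvariety generated by $V-V$. The Albanese variety of a resolution of $V$ maps onto $B$. So the classes of loops in a smooth dense Zariski open subset of $V$ span $\operatorname{Lie}B$ over $\mathbb R$. The period of $\sum a_j\omega_j$ along a loop of class $(u,u')\in\Lambda\times\bar\Lambda$ is
$$-2\pi i\,a\cdot(\operatorname{Im}\Omega)^{-1}\operatorname{Im}(u+u').$$
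Since $\operatorname{Lie}B$ is a complex subspace, we obtain
$$a\cdot(\operatorname{Im}\Omega)^{-1}(u+u')=0\qquad(a\in\mathcal E,\ (u,u')\in\operatorname{Lie}B).\tag{8}$$
Thus $\operatorname{codim}B\ge r$, and $V$ is a translate of $B$.

For $0\ne a\in\mathcal E$, the polar set of $d(a\cdot\zeta)$ is exactly $\Theta$, and that of $d(a\cdot\zeta')$ is exactly $\Theta'$. So $\Theta$ and $\Theta'$ have the same preimage in $V$. No nonzero translation preserves a principal theta divisor. Hence both projections of $V$ are injective, and so they are isomorphisms.

Therefore $r=g$, and (8) gives $\operatorname{Lie}B=\{u'=-u\}$. This means that $\tau$ extends to an automorphism $z\mapsto-\bar z+\text{const}$ of $X$ preserving $\Theta$. In particular $\bar\Lambda=\Lambda$. Two such automorphisms differ by a translation preserving $\Theta$, so there is only one. It fixes all of $Z^\circ$.

*Step 3: a topological contradiction.* The fixed set of $\tau$ lifts to a discrete union of translates of $i\mathbb R^g$. By Steps 1 and 2, this union contains $K^{-1}(\mathbb{RP}^g)$.

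The Gauss map is surjective, so there is $z_0$ with $\theta(z_0)=0$ and $K(z_0)$ real. By Step 1, the plane $\Pi=z_0+i\mathbb R^g$ contains an open piece of the lift of $Z^\circ$. So $K$ is real on all of $\Pi$. By Lemma 6.1, $K:\Pi\to\mathbb{RP}^g$ is a local diffeomorphism.

Put $\phi(y)=Ce^{-ib\cdot y}\theta(z_0+iy)$, so that $K|_\Pi=[\phi:\operatorname{grad}\phi]$. The logarithmic gradient of $\phi$ is real, so we may choose $C\ne0$ to make $\phi$ real. Then $S=\{\phi=0\}$ is a nonempty smooth hypersurface in $\mathbb R^g$. It is invariant under the full lattice $\{y:iy\in\Lambda\}$. The maps
$$\kappa=\frac{\operatorname{grad}\phi}{\phi}:\mathbb R^g\setminus S\to\mathbb R^g,\qquad \nu=\frac{\operatorname{grad}\phi}{|\operatorname{grad}\phi|}:S\to\mathbb S^{g-1}$$
are local diffeomorphisms. The differential $d\kappa$ is periodic, and $\nu$ is periodic up to sign.

By periodicity, $(d\nu)^{-1}$ is bounded. Each component of $S$ is complete, so it covers $\mathbb S^{g-1}$. This covering is onto because $g\ge2$.

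The map $(d\kappa)^{-1}$ is also bounded. Indeed, it is $(dK|_\Pi)^{-1}$ composed with the differential of the affine chart $\mathbb R^g\to\mathbb{RP}^g$. The latter is bounded for the round metric. So $(d\kappa)^{-1}$ is locally bounded, including near $S$, and it is periodic.

Let $\mathcal U$ be a component of $\mathbb R^g\setminus S$. Lifts of line segments under $\kappa$ have bounded speed. They cannot approach $S$, where $|\kappa|\to\infty$. Hence $\kappa:\mathcal U\to\mathbb R^g$ is a covering, and therefore a diffeomorphism.

Let $y\in\partial\mathcal U$ have inward unit normal $n$. As $t\to+\infty$, the local inverse of $K$ near $y$ sends $tn$ to points of $\mathcal U$ converging to $y$. Since $\kappa$ is injective on $\mathcal U$, distinct boundary points have distinct inward normals. But $\partial\mathcal U$ is a union of components of $S$, and each component has normals in every direction. So $\partial\mathcal U$ is a single component, diffeomorphic to a sphere.

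Finally, take a component $S_0$ of $S$, and let $\mathcal U_+$ and $\mathcal U_-$ be the regions on its two sides. Both have boundary exactly $S_0$. So $\mathcal U_+\cup S_0\cup\mathcal U_-$ is open and closed in $\mathbb R^g$. Hence $S=S_0$ is compact. This contradicts its invariance under a lattice. ∎
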